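\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{listings}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\Oh}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\polylog}{\operatorname{polylog}}
\title{Modular Subset Sum by Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of computing the set $X^*$ of all subset sums of a
multiset $X$ over $\Z_m$. Axiotis et al.~(SOSA'21) solved it in randomized time
$\Oh(m\log^2 m)$ using rolling hashes, and in deterministic time
$\Oh(|X^*|\polylog|X^*|)$ using a data structure for dynamic strings. Le and
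Le~(2026) recently reached deterministic time $\Oh(m)$ with tools from number
theory and additive combinatorics.

We obtain all three bounds from one short deterministic algorithm. It runs
Bellman's iteration on the elements in increasing order and finds the new sums
by a depth-first search whose steps are the two preceding values. With arrays it
takes time $\Oh(m)$, and with balanced search trees it takes time
$\Oh(|X^*|\log|X^*|)$. It works for every modulus and needs no hashing, string
data structures or number theory. The complete analysis fits on two pages.
\end{abstract}

\section{Introduction}

An instance of \emph{Modular Subset Sum} consists of a modulus $m$, a multiset
$X$ of $n$ residues in $\Z_m$, and a target $t$. The question is whether $t$
belongs to the set $X^*$ of residues that are sums of sub-multisets of $X$.
Bellman's dynamic program~\cite{Bellman} computes $X^*$ in time $\Oh(nm)$: start
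from $S=\{0\}$, and for each element $y$ of $X$ replace $S$ by $S\cup(S+y)$.

Koiliaris and Xu~\cite{KX} lowered the running time to\footnote{As
in~\cite{ABB}, arithmetic on $\Oh(\log m)$-bit numbers has unit cost, and the
stated bounds omit an initial pass over the input. This pass costs $\Oh(n+m)$
for bounds in terms of $m$, and $\Oh(n\log n)$ for bounds in terms of $|X^*|$.
For us it consists of sorting.} $\tOh(m^{5/4})$. Axiotis et al.~\cite{ABJ} then
reached randomized time $\Oh(m\log^7m)$ by computing only the \emph{new sums}
$(S+y)\setminus S$ of each step, of which there are fewer than $m$ in total.
Several later algorithms find the new sums by comparing the indicator string of
$S$ with its cyclic shift. In this way Axiotis et al.~\cite{ABB} proved two
theorems: a randomized bound of $\Oh(m\log^2m)$, and a deterministic bound of
$\Oh(|X^*|\polylog|X^*|)$ that rests on the dynamic strings of Mehlhorn, Sundar
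and Uhrig~\cite{MSU}. Cardinal and Iacono~\cite{CI} independently obtained
expected time $\Oh(m\log m)$, and Pot\k{e}pa~\cite{Potepa} obtained
deterministic time $\Oh(m\log m\cdot\alpha(m))$.

The work closest to ours is the deterministic $\Oh(m)$ algorithm of Le and
Le~\cite{LL}. It stores $S$ as a list of runs along the cycles of
$s\mapsto s+y$, and converts this representation whenever $y$ changes. To do so
in linear total time, it groups the elements by their gcd with $m$, precomputes
modular inverses, keeps cycle states in packed bitsets, and radix sorts the run
endpoints. The cost of sorting is bounded using a theorem of DeVos et
al.~\cite{DGMS} on subset sums of units. The algorithm uses tables of length $m$
and is not output-sensitive.

In this paper we show that a plain graph search suffices. Implemented with
arrays, our algorithm runs in deterministic time $\Oh(m)$
(Theorem~\ref{thm:linear} in Section~\ref{sec:algo}). This implies the first
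theorem of~\cite{ABB} and gives a short proof of the bound of~\cite{LL}.
Implemented with balanced search trees, the same algorithm runs in deterministic
time $\Oh(|X^*|\log|X^*|)$ (Theorem~\ref{thm:output} in
Section~\ref{sec:output}). This implies the second theorem of~\cite{ABB}, with a
single logarithmic factor, which to our knowledge was not known before. Apart
from sorting and textbook search trees, we use no outside results.

\paragraph*{Techniques for the Linear-Time Bound}
Whether a given residue is a new sum can be tested with two lookups in $S$, so
the only difficulty is knowing where to look. We process the distinct values of
$X$ in increasing order. Let $u<v$ be the two values preceding the current value
$y$. Starting from a list of \emph{seeds}, we explore the new sums by steps $+u$
and $+v$.

The set $S$ is closed under adding $u$ or $v$, except at sums that were
discovered while processing these two values. From these recent sums we form
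seeds that cover every point at which a step enters the set of new sums. Anything
the search could still miss is then invariant under shifts by $u$ and by $v$,
hence by $v-u$, and so it meets every interval of length $v-u$. One such interval
completes the list of seeds. Because the values are sorted, these lengths add up
to at most $m$.

The idea that the growth in one step pays for examining the boundary of $S$ in
the next is due to Le and Le~\cite{LL}, and it refines the accounting by new sums
of~\cite{ABJ}. What we add is the graph search, which makes a representation by
runs unnecessary, and the use of two consecutive values in sorted order, which
makes the divisors of $m$ irrelevant.

\paragraph*{Techniques for the Output-Sensitive Bound}
Any interval of length $v-u$ would be correct, and we choose $[u,v)$ itself. The
intervals used in different rounds are then disjoint, and only their elements
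that lie in $S$ produce seeds. They therefore contribute at most $|X^*|$ seeds
altogether, and it remains only to store $S$ in a search tree.

\paragraph*{Further Related Work}
Bringmann and Nakos~\cite{BN} gave output-sensitive algorithms for general
sumsets $A_1+\dots+A_n$ in $\Z_m$. For prime $m$, Jo~\cite{Jo} showed how to
represent a given target as a subset sum of $m-1$ nonzero residues in linear
time. The results of Abboud et al.~\cite{ABHS} rule out time
$m^{1-\varepsilon}\cdot\mathrm{poly}(n)$ for Modular Subset Sum under the Strong
Exponential Time Hypothesis. The paper~\cite{ABB} also applies its hashing
technique to non-decreasing paths in graphs, a separate problem that we do not
treat.

\section{Preliminaries}
\label{sec:prelims}

We identify $\Z_m$ with $\{0,\dots,m-1\}$. For $A\subseteq\Z_m$ and $x\in\Z_m$ we
write $A+x=\{a+x\mid a\in A\}$ and $x-A=\{x-a\mid a\in A\}$, with arithmetic
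modulo $m$. The interval $[u,v)$ is the set $\{u,\dots,v-1\}$.

Sorting $X$, either by counting in time $\Oh(n+m)$ or by comparisons in time
$\Oh(n\log n)$, yields its distinct values $x_1<\dots<x_k$ and their
multiplicities $\mu_1,\dots,\mu_k\ge1$. We may cap each $\mu_i$ at $m$, because
$m$ copies of a value sum to zero. Every $x_i$ is a subset sum, so $k\le|X^*|$.

For $0\le i\le k$, let $S^i$ be the set of subset sums of the multiset formed by
all copies of $x_1,\dots,x_i$, and let $\sigma_i=\mu_1x_1+\dots+\mu_ix_i$ be the
sum of this multiset. Thus $S^0=\{0\}$ and $S^k=X^*$. Passing from a subset to
its complement gives the familiar symmetry
\begin{equation}\label{eq:symmetry}
  S^i=\sigma_i-S^i .
\end{equation}
Put $N^0=\{0\}$ and $N^i=S^i\setminus S^{i-1}$ for $i\ge 1$. These sets partition
$X^*$. For convenience we also set $N^{-1}=\emptyset$ and $x_{-1}=x_0=0$.

\emph{Round $i$} of the algorithm computes $S^i$ from $S^{i-1}$. When discussing
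this round we abbreviate
\begin{equation}\label{eq:round}
  S=S^{i-1},\quad N=N^{i-2}\cup N^{i-1},\quad \sigma=\sigma_{i-1},\quad
  u=x_{i-2},\quad v=x_{i-1},\quad y=x_i .
\end{equation}
The following lemma locates the points at which a step by $\pm u$ or $\pm v$ can
leave $S$.

\begin{lemma}\label{lem:boundary}
Let $i\ge3$, $e\in\{u,v\}$ and $s\in S$.
\begin{enumerate}
  \item[(a)] If $s+e\notin S$, then $s\in N$.
  \item[(b)] If $s-e\notin S$, then $s\in\sigma-N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $s\notin N$, then $s\in S^{i-3}$. So $s$ is the sum of a subset containing
no copy of $e$, and adding one copy shows that $s+e\in S$.

(b) By~\eqref{eq:symmetry} we have $\sigma-s\in S$ and $(\sigma-s)+e\notin S$.
Part~(a) now gives $\sigma-s\in N$.
\end{proof}

\section{The Algorithm: Graph Search for New Sums}
\label{sec:algo}

The main task in round $i$ is to find the set $(S+y)\setminus S$ of new sums
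created by the first copy of $y$. Algorithm~\ref{alg:search} does this by a
depth-first search with a stack $Q$. We call the residues placed on the stack in
line~\ref{line:seeds} the \emph{seeds}.

\begin{algorithm}[ht]
\caption{Compute $(S+y)\setminus S$.}
\label{alg:search}
\begin{algorithmic}[1]
\Function{Search}{$S,N,\sigma,u,v,y$}
  \State $Q:=(N+u)\,\cup\,(N+v)\,\cup\,(\sigma+y-N)\,\cup\,
         \big((S\cap[u,v))+y\big)$ \label{line:seeds}
  \State $F:=\emptyset$
  \While{$Q$ is not empty}
    \State pop $c$ from $Q$
    \If{$c-y\in S$ and $c\notin S$ and $c\notin F$} \label{line:test}
      \State add $c$ to $F$, and push $c+u$ and $c+v$ onto $Q$ \label{line:push}
    \EndIf
  \EndWhile
  \State \Return $F$
\EndFunction
\end{algorithmic}
\end{algorithm}

Further copies of $y$ need no search, since each of them only extends the sums
created by the previous copy. Algorithm~\ref{alg:main} is the complete procedure.
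As in~\cite{CI,LL}, it skips the remaining copies of a value once they stop
producing new sums.

\begin{algorithm}[ht]
\caption{Compute all subset sums modulo $m$.}
\label{alg:main}
\begin{algorithmic}[1]
\Function{All-Sums}{$x_1<\dots<x_k;\ \mu_1,\dots,\mu_k$}
  \State $S:=\{0\}$, \ $\sigma:=0$, \ $N^{-1}:=\emptyset$, \ $N^0:=\{0\}$
  \For{$i=1,\dots,k$}
    \State $C:=\textsc{Search}(S,\,N^{i-2}\cup N^{i-1},\,\sigma,\,
           x_{i-2},\,x_{i-1},\,x_i)$
    \State $N^i:=\emptyset$
    \For{$j=1,\dots,\mu_i$, stopping as soon as $C=\emptyset$}
      \State add the elements of $C$ to $S$ and to $N^i$ \label{line:insert}
      \State $C:=(C+x_i)\setminus S$ \label{line:next}
    \EndFor
    \State $\sigma:=\sigma+\mu_ix_i$
  \EndFor
  \State \Return $S$
\EndFunction
\end{algorithmic}
\end{algorithm}

\paragraph*{Correctness}
We first show that the search misses nothing.

\begin{lemma}\label{lem:search}
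On the arguments~\eqref{eq:round}, \textsc{Search} returns $(S+y)\setminus S$.
\end{lemma}

\begin{proof}
Let $C=(S+y)\setminus S$. By the test in line~\ref{line:test}, the returned set
$F$ consists of exactly those elements of $C$ that were ever on the stack. So we
must show that the set $R=C\setminus F$ of elements that never reached the stack
is empty. If $i\le2$, then $N=S$, and $\sigma+y-N=S+y$ by~\eqref{eq:symmetry}.
Hence every element of $C$ is a seed, and we are done.

Now let $i\ge3$, so that $u<v$. For any $c\in R$ and $e\in\{u,v\}$ we have:
\begin{itemize}
  \item $c-e\notin S$. Otherwise Lemma~\ref{lem:boundary}(a) applies to $s=c-e$,
        and $c\in N+e$ is a seed.
  \item $c-e\in S+y$. Otherwise Lemma~\ref{lem:boundary}(b) applies to $s=c-y$,
        and $c\in\sigma+y-N$ is a seed.
  \item $c-e\notin F$. Otherwise $c$ was pushed in line~\ref{line:push}.
\end{itemize}
Together these say that $c-e\in R$. Thus $R-e\subseteq R$, and since both sets
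have the same size, $R-e=R$. As this holds for $e=u$ and for $e=v$, the set $R$
is invariant under shifts by all integer multiples of $v-u$.

Suppose that there is some $c\in R$. Adding a suitable multiple of $v-u$ to $c-y$
gives a number $s\in[u,v)$. By invariance $s+y\in R$, and in particular $s\in S$.
But then $s+y\in(S\cap[u,v))+y$ is a seed, a contradiction.
\end{proof}

Next consider the inner loop of Algorithm~\ref{alg:main}. If
$C=(S+y)\setminus S$, then line~\ref{line:insert} replaces $S$ by
$S'=S\cup(S+y)$, which is Bellman's step for one copy of $y$. Since
$S+y\subseteq S'$, we have $(S'+y)\setminus S'=(C+y)\setminus S'$, so
line~\ref{line:next} computes the new sums for the next copy. Once $C$ is empty,
further copies change nothing. By induction, round $i$ computes $S^i$, $N^i$ and
$\sigma_i$ correctly, and the algorithm returns $S^k=X^*$.

\paragraph*{Running Time}
We keep $Q$, $C$ and the sets $N^i$ as lists, allowing repetitions in $Q$. In
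round $i$ the stack receives at most $3|N|+|S\cap[u,v)|$ seeds, and $2|F|\le2|N^i|$
further entries. Each pass of the inner loop handles a nonempty set $C$ in
$\Oh(|C|)$ steps, and these sets partition $N^i$. So, apart from listing
$S\cap[u,v)$, round $i$ takes
\[
  \Oh\big(1+|N^{i-2}|+|N^{i-1}|+|N^i|+|X^*\cap[x_{i-2},x_{i-1})|\big)
\]
steps, each of which is a constant-time operation, or a lookup or insertion in
$S$ or $F$. The sets $N^i$ are disjoint subsets of $X^*$, the intervals
$[x_{i-2},x_{i-1})$ are disjoint, and $k\le|X^*|$. The whole algorithm therefore
consists of
\begin{equation}\label{eq:cost}
  \Oh(|X^*|)\text{ such steps, and one listing of }S\cap[x_{i-2},x_{i-1})
  \text{ for each }i=1,\dots,k.
\end{equation}

Store $S$ as a Boolean array of length $m$. Store $F$ as a list together with a
second such array, which we reset after each search by running through the list.
Then each step takes constant time. We list $S\cap[x_{i-2},x_{i-1})$ by scanning
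the interval, and all these scans together read at most $m$ entries. This proves
our first theorem.

\begin{theorem}\label{thm:linear}
For every modulus $m$, the set $X^*$ can be computed deterministically in time
$\Oh(m)$, after sorting the input in time $\Oh(n+m)$.
\end{theorem}

Appendix~\ref{app:code} contains this version of the algorithm in Python.

\section{Output-Sensitive Running Time}
\label{sec:output}

When $X^*$ is much smaller than $m$, we only have to change how the sets are
stored.

\begin{theorem}\label{thm:output}
For every modulus $m$, the set $X^*$ can be computed deterministically in time
$\Oh(|X^*|\log|X^*|)$, after sorting the input in time $\Oh(n\log n)$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} with $S$ and $F$ stored in balanced binary search
trees. Both sets are always subsets of $X^*$, so a lookup or insertion takes time
$\Oh(\log|X^*|)$. Listing $S\cap[u,v)$ takes time $\Oh(\log|X^*|+|S\cap[u,v)|)$.
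Since $k\le|X^*|$ and the intervals are disjoint, the bound follows
from~\eqref{eq:cost}.
\end{proof}

\subsection*{Solution Reconstruction}

Both versions can report a solution by the usual method of back pointers (see,
e.g., \cite{ABB,CI}). When line~\ref{line:insert} inserts a sum $c$, we label it
with the current value $x_i$. Given a target $t\in X^*$, we repeatedly output the
label of $t$ and subtract it from $t$, until $t=0$. A sum $c$ with label $x_i$ is
inserted in a strictly later pass of the inner loop than $c-x_i$, and each pass
corresponds to one copy of one value. So the process ends, and it uses every copy
at most once. It makes at most $|X^*|$ lookups, which is within the bounds of
both theorems.

\appendix

\section{Python Implementation}
\label{app:code}

The listing below transcribes the array version of the algorithm, including the
counting sort. Entry $s$ of the returned list is the label of $s$ if
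$s\in X^*\setminus\{0\}$. It is $0$ for $s=0$, and \texttt{None} if
$s\notin X^*$. The marks for $F$ need not be reset, because every marked residue
joins $S$ right after the search.

\begin{lstlisting}
def all_sums(X, m):
    mult = [0] * m
    for x in X: mult[x % m] += 1
    label = [0] + [None] * (m - 1)
    def in_S(s): return label[s % m] is not None
    marked = [False] * m
    u = v = sigma = 0
    older, newer = [], [0]              # sums found in the last two rounds

    for y in range(m):
        if mult[y] == 0: continue

        Q = [s + y for s in range(u, v) if in_S(s)]             # seeds
        for s in older + newer:
            Q += [s + u, s + v, sigma + y - s]

        C = []
        while Q:                                                # search
            c = Q.pop() % m
            if in_S(c - y) and not in_S(c) and not marked[c]:
                marked[c] = True
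                C.append(c)
                Q += [c + u, c + v]

        older, newer = newer, []
        for _ in range(mult[y]):                                # copies of y
            if not C: break
            for c in C: label[c] = y
            newer += C
            C = [(c + y) % m for c in C if not in_S(c + y)]

        u, v, sigma = v, y, (sigma + mult[y] * y) % m
    return label
\end{lstlisting}

\subsection*{Example}
Take $m=12$ and $X=\{2,2,2,2,2,4,6,7\}$. The copies of $2$ produce all even
residues, and the values $4$ and $6$ add nothing. In the round for $y=7$ we thus
have $N=\emptyset$, and the only seed is $11$, which comes from
$S\cap[4,6)=\{4\}$. From there, steps $+4$ and $+6$ reach all six odd residues.
This shows why the seeds from the interval are needed. The returned list is
\texttt{[0,7,2,7,2,7,2,7,2,7,2,7]}.

\subsection*{Recovering a Solution}
The following function follows the labels back to zero. In the example above, the
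target $11$ gives \texttt{[7,2,2]}.

\begin{lstlisting}
def solution(label, t):
    if label[t] is None: return None
    Y = []
    while t != 0:
        Y.append(label[t])
        t = (t - label[t]) % len(label)
    return Y
\end{lstlisting}

\end{document}
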